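\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bv}{\mathrm b}
\newcommand{\wv}{\mathrm w}
\newcommand{\ww}{\mathbf w}
\newcommand{\dd}{\mathbf d}
\newcommand{\dm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The inverse spectral map for dimers via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2022, George, Goncharov and Kenyon inverted the spectral transform of the dimer model by showing that a column of the adjugate Kasteleyn matrix is determined by explicit linear equations in the spectral data. We give a short proof of their theorem, based on the expansion of a determinant and the residue theorem.
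\end{abstract}

\tableofcontents

\section{Introduction}

Kasteleyn \cite{Kast} showed that the dimer covers of a planar graph are counted by a determinant. For a weighted bipartite graph on the torus, the Kasteleyn matrix $K$ depends on two variables, and the equation $\det K(z,w)=0$ defines the \emph{spectral curve} $\cC$. Kenyon and Okounkov \cite{KO} supplemented this curve with the divisor $S$ along which one column of the adjugate matrix $Q$ of $K$ vanishes. The resulting \emph{spectral transform} underlies the cluster integrable system of Goncharov and Kenyon \cite{GK}. Fock \cite{Fock} inverted it by means of theta functions. For the positivity of his formulas see \cite{BCdT}, and for their tropicalization see \cite{Geo}.

George, Goncharov and Kenyon \cite{GGK} found a rational formula for the inverse. Their main theorem says that each entry $Q_{\bv\ww}$ of the distinguished column is, up to scale, the only solution of a linear system built from the spectral data. To prove it they extend $K$ to a map of vector bundles on a toric stack, using \cite{BH}, and study the kernel and cokernel of a second extension on $\cC$. Uniqueness then comes from the Riemann--Roch theorem for a divisor in general position. This last step needs the dominance of the spectral transform, which they quote from \cite[Theorem 7.3]{GK}. We know of no other proof in the literature.

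The proof given here has two steps. First, the order at infinity of a term of $Q_{\bv\wv}$ is determined by the number of edges that the corresponding dimer cover has on one zig-zag path. This shows that $Q_{\bv\ww}$ solves the system. Second, we attach a space $H(x)$ of meromorphic $1$-forms on $\cC$ to each vertex and face $x$ of the periodic lift of the graph, so that solutions of the system give elements of $H(\bv)$. A $1$-form cannot have a single simple pole, and this forces neighboring faces to have the same space. A form that belongs to the spaces of all faces vanishes to infinite order, so these spaces are zero. They have codimension at most one in $H(\bv)$, and uniqueness follows. The argument uses no stacks, vector bundles, Riemann--Roch or dominance.

Several ingredients are borrowed. The statements and the linear system are those of \cite{GGK}, and the bookkeeping in Section~\ref{sec:proof} follows their Appendix B and Lemma 7.5. The discrete Abel map is Fock's. Counting the dimers on a zig-zag path, and flipping them, appears in \cite[Section 3]{Gul}. The orders in Proposition~\ref{prop:order} were obtained by other methods in \cite[Corollary 6.2]{GGK}; compare also \cite{BCdT}. Multiplying a form by a Baker--Akhiezer function and summing residues is a classical device of finite-gap integration, for which see \cite{Kri}. What we believe to be new is the propagation from face to face in Proposition~\ref{prop:res}, and the direct proof of Proposition~\ref{prop:order}.

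Section~\ref{sec:back} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} has two examples, each of which explains a detail of the statement. The proof occupies Sections~\ref{sec:inf}--\ref{sec:proof}. The definition of the spectral transform presupposes that the generic spectral curve is smooth and that $\deg S$ is its genus. For completeness, Appendix~\ref{app} proves both facts, and deduces from the main theorem that the transform is birational.

\section{Background}\label{sec:back}

Our conventions are those of \cite{GGK}. We write $\one_A$ for $1$ if $A$ holds and $0$ otherwise.

\subsection{Minimal graphs and the Newton polygon}

Let $\Gamma$ be a bipartite graph on the torus $\T$ whose faces are disks, with black vertices $B$, white vertices $W$ and edges $E$. The lattice $\M=H_1(\T,\Z)\cong\Z^2$ acts on the lift $\widetilde\Gamma$ of $\Gamma$ to the plane. We identify each vertex of $\Gamma$ with one fixed lift, for instance the one in a fundamental rectangle. An edge $e=\bv\wv$ then lifts to an edge from $\bv$ to $\wv+m_e$, where $m_e\in\M$. For a set of edges $\dm$, put $m(\dm)=\sum_{e\in\dm}m_e$.

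The \emph{Newton polygon} $N$ is the convex hull of the points $m(\dm)$, where $\dm$ runs over the dimer covers (perfect matchings) of $\Gamma$. It is assumed to have nonempty interior, and $g$ denotes its number of interior lattice points. We index the sides of $N$ by $\rho$, let $u_\rho$ be the primitive inward normals, and write
\[
N=\{m\in\M\otimes\R:\ \langle m,u_\rho\rangle\ge-a_\rho\ \text{for all }\rho\},
\]
with equality on the side $\rho$.

A \emph{zig-zag path} takes the sharpest right turn at black vertices and the sharpest left turn at white ones. Its \emph{strand} is the curve through the midpoints of its edges, which has the black vertices of the path on its left and the white ones on its right. Let $Z$ be the set of zig-zag paths. We assume that $\Gamma$ is \emph{minimal}: the lifted strands are simple infinite curves, and no two of them bound a bigon along which they run in the same direction. We use the following standard properties of minimal graphs.
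\begin{enumerate}
\item[(Z1)] A zig-zag path $\alpha$ is a simple cycle with primitive class $[\alpha]\in\M$. Distinct zig-zag paths in the same class have no common vertex.
\item[(Z2)] The classes $[\alpha]$, $\alpha\in Z$, are the primitive segments of the counterclockwise boundary of $N$.
\item[(Z3)] For each $\alpha\in Z$, some dimer cover contains every second edge of $\alpha$.
\end{enumerate}
See \cite[Section 4]{IU} and \cite[Theorem 3.3, Lemma 3.5]{Gul}, or \cite{GK}. The proof in \cite{GGK} uses the same properties.

Let $Z_\rho$ be the set of zig-zag paths belonging to the side $\rho$, so that $|Z_\rho|$ is the lattice length of that side. By (Z1), a vertex $v$ lies on exactly $\deg v\ge2$ zig-zag paths. In (Z3) we may exchange the two halves of $\alpha$, so every edge lies in a dimer cover.

\subsection{The discrete Abel map}

For $\alpha\in Z_\rho$, let $d_\alpha$ be the integer function on the vertices and faces of $\widetilde\Gamma$ that vanishes at a fixed face and increases by one when a lifted strand of $\alpha$ is crossed from right to left. Counting crossings along a period, and then along an edge $e=\bv\wv$, gives
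\begin{align}
d_\alpha(x+m)&=d_\alpha(x)+\langle m,u_\rho\rangle,\label{eq:per}\\
\langle m_e,u_\rho\rangle&=d_\alpha(\bv)-d_\alpha(\wv)-\one_{e\in\alpha}.\label{eq:edge}
\end{align}

\subsection{The Kasteleyn matrix and the Casimirs}

Write $\chi^{(i,j)}=z^iw^j$. Let $wt:E\to\C^\times$ be an edge weight, let $\epsilon$ be a fixed Kasteleyn sign, and put $k(e)=\epsilon(e)wt(e)$. The class $[wt]\in H^1(\Gamma,\C^\times)$ assigns to a loop the alternating product of its weights, in which edges traversed from black to white have exponent $+1$. Define
\[
K_{\wv\bv}=\sum_{e=\bv\wv}k(e)\chi^{m_e},\qquad P=\det K,\qquad Q=PK^{-1}.
\]
The terms of $P$ correspond to the dimer covers $\dm$ of $\Gamma$, and those of $Q_{\bv\wv}$ to the dimer covers $\dm$ of $\Gamma\setminus\{\bv,\wv\}$. In both cases the term is $\pm\chi^{m(\dm)}\prod_{e\in\dm}k(e)$.

The \emph{Casimir} of a zig-zag path $\alpha=(\bv_1\to\wv_1\to\dots\to\bv_\ell\to\wv_\ell\to\bv_1)$ is
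\[
C_\alpha=(-1)^\ell\prod_{i\in\Z/\ell}\frac{k(\bv_i\wv_i)}{k(\bv_{i+1}\wv_i)}.
\]

\subsection{The spectral transform}

\emph{Generic} means outside a proper Zariski closed set. For generic weights, $P$ has Newton polygon $N$, since different dimer covers give different monomials in the weights. By (Z1), the Casimirs of the paths in each $Z_\rho$ are generically distinct. Also $dP$ generically has no zero on the curve $\cC^\circ=\{P=0\}\subset(\C^\times)^2$; see Lemma~\ref{lem:smooth}. We assume these three properties from now on.

The \emph{spectral curve} $\cC$ is the closure of $\cC^\circ$ in the toric surface of $N$. For each side $\rho$ we use monomial coordinates $x_1,x_2$ such that
\[
x_1=\chi^{[\alpha]}\quad(\alpha\in Z_\rho),\qquad \chi^m=x_1^{i(m)}x_2^{\langle m,u_\rho\rangle}.
\]
The line at infinity belonging to $\rho$ is $x_2=0$. Let $\nu(\alpha)$ be its point $x_1=1/C_\alpha$. We check in Section~\ref{sec:inf} that the $\nu(\alpha)$ are exactly the points of $\cC\setminus\cC^\circ$.

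Put $\dd(x)=\sum_{\alpha\in Z}d_\alpha(x)\nu(\alpha)$. Each corner of a face $f$ of $\widetilde\Gamma$ is cut off by the strand of one path $\alpha$, which passes through the vertex at that corner. According to the color of this vertex,
\begin{equation}\label{eq:corner}
\dd(\bv)=\dd(f)+\nu(\alpha)\qquad\text{or}\qquad\dd(\wv)=\dd(f)-\nu(\alpha).
\end{equation}
Hence $\dd$ has degree $1$ at black vertices, $0$ at faces and $-1$ at white vertices.

Fix a white vertex $\ww$, and let $S$ be the divisor of common zeros of the $\ww$-column of $Q$:
\begin{equation}\label{eq:S}
S=\sum_{p\in\cC^\circ}\Bigl(\min_{\bv\in B}\ord_pQ_{\bv\ww}\Bigr)\,p.
\end{equation}
The \emph{spectral transform} is the rational map $\kappa:[wt]\mapsto(\cC,S,\nu)$. Its target $\mathcal S_N$ is the space of curves with Newton polygon $N$, equipped with an effective divisor of degree $g$ in $(\C^\times)^2$ and a labeling by $Z_\rho$ of the points on each line at infinity.

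\section{The main theorem}\label{sec:main}

To a black vertex $\bv$ and spectral data $(\cC,S,\nu)$, the paper \cite{GGK} attaches a polygon $N_{\bv\ww}$ and a linear system $\mathbb V_{\bv\ww}$ for a Laurent polynomial supported in $N_{\bv\ww}$. Both are recalled below. The following is \cite[Theorem 3.1 and Proposition 7.3]{GGK}.

\begin{theorem}\label{thm:main}
Let $wt$ be generic, and form $\mathbb V_{\bv\ww}$ from $\kappa([wt])$. Then $Q_{\bv\ww}$ is not identically zero on $\cC$, and it spans the space of solutions of $\mathbb V_{\bv\ww}$, unless $N_{\bv\ww}=m+N$ for some $m\in\M$. The latter can happen only if $\deg\bv=2$, and the solutions are then spanned by $Q_{\bv\ww}$ and $\chi^mP$.
\end{theorem}

Thus if $\mathrm V_{\bv\ww}$ is a solution that is nonzero on $\cC$, then
\[
Q_{\bv\ww}=c\cdot\kappa^*\mathrm V_{\bv\ww}
\]
with $c\ne0$ independent of $z,w$. This always holds on $\cC$, and it holds as an identity of Laurent polynomials outside the exceptional case. The exception is tacitly excluded in \cite{GGK}, where the proof of Lemma 7.5 needs $\deg\bv\ge3$. Section~\ref{sec:bivalent} shows that it does occur.

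\subsection{The linear system}

For each side $\rho$ and each $\alpha\in Z_\rho$, set
\begin{align}
y_\rho&=a_\rho+\frac1{|Z_\rho|}\sum_{\beta\in Z_\rho}\bigl(d_\beta(\bv)-d_\beta(\ww)-\one_{\bv\in\beta}\bigr),\label{eq:y}\\
t_\alpha&=d_\alpha(\ww)-d_\alpha(\bv)+1-a_\rho+\lfloor y_\rho\rfloor.\label{eq:t}
\end{align}
In the notation of \cite[Section 3.1]{GGK}, the $y_\rho$ are the coefficients of $Y_{\bv\ww}$, and the $t_\alpha$ are those of $-D_N|_\cC+\dd(\ww)-\dd(\bv)+\sum_\alpha\nu(\alpha)+\lfloor Y_{\bv\ww}\rfloor|_\cC$. The \emph{small polygon} is
\[
N_{\bv\ww}=\{m\in\M\otimes\R:\ \langle m,u_\rho\rangle\ge-y_\rho\ \text{for all }\rho\}.
\]
The system $\mathbb V_{\bv\ww}$ imposes two kinds of conditions on $F=\sum_{m\in N_{\bv\ww}\cap\M}c_m\chi^m$.
\begin{enumerate}
\item $F$ vanishes at the points of $S$. We count multiplicities, although generically $S$ consists of $g$ distinct points (Appendix~\ref{app}).
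\item For each $\rho$ and each $\alpha\in Z_\rho$ with $t_\alpha\ne0$,
\begin{equation}\label{eq:cas}
\sum_{\langle m,u_\rho\rangle=-\lfloor y_\rho\rfloor}c_m\,C_\alpha^{-i(m)}=0.
\end{equation}
\end{enumerate}

\begin{remark}\label{rem:line}
The sum \eqref{eq:cas} runs over the outermost lattice line allowed by the inequality for $\rho$, as in the proof of \cite[Proposition 7.2]{GGK}. That paper describes the range of summation as the lattice points of $N_{\bv\ww}$ nearest to the side $\rho$. The two descriptions agree whenever the line contains a lattice point of $N_{\bv\ww}$. Otherwise the sum has to be read as empty, as Section~\ref{sec:hex} shows.
\end{remark}

\subsection{Reconstructing the weights}

A \emph{wedge} is a piece $\bv\xrightarrow{e}\wv\xrightarrow{e'}\bv'$ of a zig-zag path $\alpha$. Assign to it the number
\[
r=-\frac{\epsilon(e')\chi^{m_{e'}}\mathrm V_{\bv'\ww}}{\epsilon(e)\chi^{m_e}\mathrm V_{\bv\ww}}\bigl(\nu(\alpha)\bigr),
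\]
where the ratio is regarded as a rational function on $\cC$. Up to backtracking, every loop in $\Gamma$ is a concatenation of wedges, because we can turn around a white vertex one edge at a time. The next statement, which is \cite[Theorem 3.10]{GGK}, therefore inverts $\kappa$.

\begin{theorem}\label{thm:weights}
For generic weights, the value of $[wt]$ on a loop is the product of the numbers $r$ over its wedges.
\end{theorem}

\begin{proof}
Rescaling the $\mathrm V_{\bv\ww}$ does not change the product, so by Theorem~\ref{thm:main} we may take $\mathrm V_{\bv\ww}=Q_{\bv\ww}$. Consider a wedge of $\alpha$ at $\wv$. Since $KQ=0$ on $\cC$,
\[
\sum_{e''=\bv''\wv}k(e'')\chi^{m_{e''}}\omega_{\bv''\ww}=0,
\]
where $\omega_{\bv''\ww}=Q_{\bv''\ww}\Omega$ is the form of Proposition~\ref{prop:order} below. By that proposition and \eqref{eq:edge}, the terms of $e$ and $e'$ have order exactly $d_\alpha(\ww)-d_\alpha(\wv)-1$ at $\nu(\alpha)$, and all other terms have higher order. So the ratio of these two terms is $-1$ at $\nu(\alpha)$, which says that $r=wt(e)/wt(e')$.
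\end{proof}

\section{Examples}\label{sec:ex}

Neither example is needed for the proof.

\subsection{A genus one example}\label{sec:hex}

Triangulate the torus with one vertex, three edges and two triangles. Put white vertices at the vertex and in the triangles, put black vertices at the midpoints of the edges, and join incident cells. With suitable lifts and signed weights $k_1,\dots,k_{12}$,
\[
K=\begin{pmatrix}
k_1&k_2z^{-1}&k_3w^{-1}\\
k_4&k_5w&k_6\\
k_7+k_8z&k_9+k_{10}w&k_{11}z+k_{12}w^{-1}
\end{pmatrix},
\]
and $N$ is the hexagon with vertices $\pm(1,0),\pm(1,1),\pm(0,1)$. Let $\ww$ and $\bv$ index the first row and column. Then $N_{\bv\ww}$ is the triangle with vertices $(0,0),(0,1),(1,1)$. Only the zig-zag paths of the top and bottom sides of $N$ avoid $\bv$, and these are the ones that give equations \eqref{eq:cas}.

The top path $\alpha$ has $C_\alpha=k_6k_{10}/(k_5k_{11})$ and gives $c_{(0,1)}+C_\alpha c_{(1,1)}=0$. For the bottom path the sum is empty. Writing $S=(p,q)$, we find $\mathrm V_{\bv\ww}=w(z-C_\alpha)-q(p-C_\alpha)$. This is proportional to
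\[
Q_{\bv\ww}=k_5k_{11}zw-k_6k_{10}w+(k_5k_{12}-k_6k_9),
\]
since $Q_{\bv\ww}(p,q)=0$. Summing instead over the lattice points nearest to the bottom side would impose $c_{(0,0)}=0$, which $Q_{\bv\ww}$ does not satisfy. This explains Remark~\ref{rem:line}.

\subsection{A vertex of degree two}\label{sec:bivalent}

Suppose that $\deg\bv=2$ and that an edge $e$ joins $\bv$ to $\ww$. A zig-zag path contains $\bv$ exactly when it contains $e$. So \eqref{eq:edge} and \eqref{eq:y} give $y_\rho=a_\rho+\langle m_e,u_\rho\rangle$, that is, $N_{\bv\ww}=N-m_e$. This is the exceptional case of Theorem~\ref{thm:main}, with second solution $\chi^{-m_e}P$.

\section{The adjugate matrix at infinity}\label{sec:inf}

In this section $\alpha\in Z_\rho$ is a zig-zag path with $2\ell$ edges, and $\ord_\alpha$ denotes the order on $\cC$ at $\nu(\alpha)$. For $\bv\in B$ and $\wv\in W$, put
\[
\widehat P=x_2^{a_\rho}P,\qquad \widehat Q_{\bv\wv}=x_2^{a_\rho+d_\alpha(\bv)-d_\alpha(\wv)}Q_{\bv\wv}.
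\]

\begin{lemma}\label{lem:count}
In both $\widehat P$ and $\widehat Q_{\bv\wv}$, the term of a dimer cover $\dm$ has degree $\ell-|\dm\cap\alpha|\ge0$ in $x_2$. The part of degree zero is divisible by $1-C_\alpha x_1$. If $\bv\in\alpha$, then $\widehat Q_{\bv\wv}$ has no terms of degree zero.
\end{lemma}

\begin{proof}
Summing \eqref{eq:edge} over a dimer cover of $\Gamma$ gives
\[
\langle m(\dm),u_\rho\rangle=s-|\dm\cap\alpha|,\qquad s=\sum_{\bv'\in B}d_\alpha(\bv')-\sum_{\wv'\in W}d_\alpha(\wv').
\]
A matching has at most $\ell$ edges on $\alpha$, and (Z3) says that this bound is attained. Hence $s=\ell-a_\rho$. For a dimer cover of $\Gamma\setminus\{\bv,\wv\}$, the number $s$ is replaced by $s-d_\alpha(\bv)+d_\alpha(\wv)$. This proves the first claim.

A term has degree zero exactly when $\dm$ contains one of the two perfect matchings of the cycle $\alpha$. This is impossible if a vertex of $\alpha$ has been removed. Exchanging the two matchings pairs off these terms, and changes the permutation by an $\ell$-cycle. The ratio of the terms in a pair is therefore $(-1)^{\ell-1}\cdot(-1)^\ell C_\alpha x_1=-C_\alpha x_1$.
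\end{proof}

The restriction of $\widehat P$ to $x_2=0$ has $|Z_\rho|$ roots in $\C^\times$, counted with multiplicity. By the lemma they are the distinct numbers $1/C_\beta$, $\beta\in Z_\rho$, so they are simple. The curve misses the torus-fixed points because $P$ has Newton polygon $N$. Thus the points at infinity of $\cC$ are the $\nu(\beta)$, $\beta\in Z$, the curve is smooth there, and $x_2$ is a local coordinate at $\nu(\alpha)$. Like every such smooth curve with Newton polygon $N$, it is connected and has genus $g$ \cite{Kho}.

The form
\[
\Omega=\frac{dz}{zw\,\partial_wP}=-\frac{dw}{zw\,\partial_zP}=\pm\frac{x_2^{a_\rho-1}\,dx_2}{x_1\,\partial_{x_1}\widehat P}
\]
has no zeros or poles on $\cC^\circ$, and $\ord_\alpha\Omega=a_\rho-1$.

\begin{proposition}\label{prop:order}
Let $\omega_{\bv\wv}=Q_{\bv\wv}\Omega$. Then
\[
\ord_\alpha\omega_{\bv\wv}\ge d_\alpha(\wv)-d_\alpha(\bv).
\]
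For generic weights, equality holds whenever $\bv\in\alpha$.
\end{proposition}

\begin{proof}
The inequality says that $\widehat Q_{\bv\wv}$ vanishes at $\nu(\alpha)$, which follows from Lemma~\ref{lem:count}.

Let $\bv\in\alpha$. Then $\widehat Q_{\bv\wv}=x_2\,q(x_1)+O(x_2^2)$, where $q$ collects the dimer covers of $\Gamma\setminus\{\bv,\wv\}$ with $\ell-1$ edges on $\alpha$. We need $q(1/C_\alpha)\ne0$. By changing the weight of an edge of $\alpha$ at $\bv$, we can move $C_\alpha$ freely without changing $q$. Different covers give different monomials in the weights, so it suffices to exhibit one such cover.

We use a standard alternating path argument (cf.\ \cite[Chapter 4]{LP}). Take $\dm$ as in (Z3), and call a path \emph{alternating} if its first, third, \dots\ edges are in $\dm$. Let $X$ be the set of white vertices reached from $\wv$ by alternating paths, including $\wv$, and let $X'$ be the set of their partners in $\dm$. All neighbors of $X'$ are in $X$, and $|X|=|X'|$, so every dimer cover matches $X$ with $X'$. As every edge lies in a dimer cover, no edge leaves $X\cup X'$. Since $\Gamma$ is connected, $X=W$.

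Choose a shortest alternating path, possibly of length zero, from $\wv$ to the set of white vertices of $\alpha$, and let $\wv'$ be its endpoint. It meets $\alpha$ only at $\wv'$, because $\dm$ matches the vertices of $\alpha$ among themselves. Switch $\dm$ along this path. Then replace $\dm\cap\alpha$ by the $\ell-1$ edges that match $\alpha\setminus\{\bv,\wv'\}$, which is a union of paths with even numbers of vertices. The result is the required cover.
\end{proof}

From now on the weights are also generic in the sense of this proposition. In particular, no entry of $Q$ vanishes identically on $\cC$.

\section{The residue argument}\label{sec:res}

For a vertex or face $x$ of $\widetilde\Gamma$, let $H(x)$ be the space of meromorphic $1$-forms $\eta$ on $\cC$ with
\[
\dv\eta\ge S+\dd(\ww)-\dd(x).
\]

\begin{proposition}\label{prop:res}
We have $H(f)=0$ for every face $f$, and $H(\bv)=\C\,\omega_{\bv\ww}$ for every $\bv\in B$.
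\end{proposition}

\begin{proof}
On $\cC$ the matrix $Q$ is the adjugate of a singular matrix, so its rank is at most one. Hence the rational functions
\[
\psi_{\wv+m}=\chi^m\,Q_{\bv\wv}/Q_{\bv\ww}\qquad(\wv\in W,\ m\in\M)
\]
on $\cC$ do not depend on $\bv$. At a point of $\cC^\circ$, choose $\bv$ attaining the minimum in \eqref{eq:S}. At $\nu(\alpha)$, choose $\bv\in\alpha$ and apply Proposition~\ref{prop:order} and \eqref{eq:per}. We find, for every white vertex $\wv$ of $\widetilde\Gamma$,
\begin{equation}\label{eq:psi}
\dv\psi_\wv\ge-S\ \text{ on }\cC^\circ,\qquad \ord_\alpha\psi_\wv=d_\alpha(\wv)-d_\alpha(\ww)\ \text{ for all }\alpha\in Z.
\end{equation}

Let $\eta\in H(f)$, and let $\wv$ be a white vertex of $f$. By \eqref{eq:psi} and \eqref{eq:corner},
\[
\dv(\psi_\wv\eta)\ge\dd(\wv)-\dd(f)=-\nu(\alpha)
\]
for one path $\alpha$. The residues of $\psi_\wv\eta$ add up to zero, so it has no pole at $\nu(\alpha)$ either. By the equality in \eqref{eq:psi}, this means that $\eta\in H(\wv)$. By \eqref{eq:corner}, $H(\wv)\subset H(f')$ for every face $f'$ at $\wv$.

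Faces with a common edge have a common white vertex. Repeating the argument, we see that $\eta\in H(f')$ for all faces $f'$ of $\widetilde\Gamma$. Fix $\alpha\in Z_\rho$ and take $f'=f+m$. Then
\[
\ord_\alpha\eta\ge d_\alpha(\ww)-d_\alpha(f)-\langle m,u_\rho\rangle\qquad\text{for all }m\in\M,
\]
and so $\eta=0$.

If $f$ is a face at $\bv$, then by \eqref{eq:corner} the subspace $H(f)\subset H(\bv)$ is cut out by one linear condition. Hence $\dim H(\bv)\le1$. Finally, $\omega_{\bv\ww}$ is a nonzero element of $H(\bv)$ by \eqref{eq:S} and Proposition~\ref{prop:order}.
\end{proof}

\section{Solutions of the linear system}\label{sec:proof}

It remains to compare $\mathbb V_{\bv\ww}$ with the conditions that define $H(\bv)$.

\begin{lemma}\label{lem:dict}
A Laurent polynomial $F$ supported in $N_{\bv\ww}$ solves $\mathbb V_{\bv\ww}$ if and only if $F\Omega\in H(\bv)$.
\end{lemma}

\begin{proof}
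On $\cC^\circ$, both conditions say that $F$ vanishes on $S$. Let $\alpha\in Z_\rho$. The function $x_2^{\lfloor y_\rho\rfloor}F$ is regular at $\nu(\alpha)$, and its value there is the left side of \eqref{eq:cas}. By \eqref{eq:t}, the condition that $H(\bv)$ imposes at $\nu(\alpha)$ is that this function have order at least $t_\alpha$. So it suffices to show that $t_\alpha\in\{0,1\}$.

By (Z1), at most one path $\beta\in Z_\rho$ contains $\bv$. If there is one, let $f$ be the face at $\bv$ across the strand of $\beta$; otherwise let $f$ be any face at $\bv$. Then $d_\alpha(f)=d_\alpha(\bv)-\one_{\bv\in\alpha}$ for all $\alpha\in Z_\rho$. Put $n_\alpha=d_\alpha(\ww)-d_\alpha(f)$ and $n=\max_{\alpha\in Z_\rho}n_\alpha$.

The lifted strands of $Z_\rho$ are disjoint and follow one another in a fixed cyclic order, and those separating $f$ from $\ww$ are consecutive. Hence each $n_\alpha$ is $n$ or $n-1$. Now \eqref{eq:y} gives $\lfloor y_\rho\rfloor=a_\rho-n$, so
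\[
t_\alpha=1-(n-n_\alpha)-\one_{\bv\in\alpha}.
\]
This is $0$ or $1$ when $\bv\notin\alpha$. Starting from $f$, the path $\beta$ comes first in the cyclic order if we move left, and last if we move right. In both cases $n_\beta=n$, so $t_\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} By Lemma~\ref{lem:count}, each exponent $m$ of $Q_{\bv\ww}$ satisfies
\[
\langle m,u_\rho\rangle\ge-a_\rho+d_\alpha(\ww)-d_\alpha(\bv)+\one_{\bv\in\alpha}\qquad\text{for all }\alpha\in Z_\rho.
\]
The average of the right side over $Z_\rho$ is $-y_\rho$, so $Q_{\bv\ww}$ is supported in $N_{\bv\ww}$. Since $\omega_{\bv\ww}$ is a nonzero element of $H(\bv)$, Lemma~\ref{lem:dict} shows that $Q_{\bv\ww}$ is a solution, nonzero on $\cC$.

\emph{Uniqueness.} Let $F$ be a solution. By Lemma~\ref{lem:dict} and Proposition~\ref{prop:res}, $F=cQ_{\bv\ww}$ on $\cC$ for a constant $c$. As $P$ has no repeated factor, $F-cQ_{\bv\ww}=GP$ for a Laurent polynomial $G$.

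Suppose that $\chi^m$ occurs in $G$. Newton polygons add under multiplication, so $m+N\subset N_{\bv\ww}$. In other words, all the numbers $y_\rho-a_\rho+\langle m,u_\rho\rangle$ are nonnegative. We have $\sum_\rho|Z_\rho|u_\rho=0$ because the boundary of $N$ is closed, so \eqref{eq:y} gives
\[
\sum_\rho|Z_\rho|\bigl(y_\rho-a_\rho+\langle m,u_\rho\rangle\bigr)=\deg\bigl(\dd(\bv)-\dd(\ww)\bigr)-\deg\bv=2-\deg\bv\le0.
\]
Therefore $\deg\bv=2$ and all these numbers vanish. Thus $N_{\bv\ww}=m+N$, which determines $m$, and $G$ is a constant multiple of $\chi^m$. Conversely, if $N_{\bv\ww}=m+N$, then $\chi^mP$ is a solution by Lemma~\ref{lem:dict}.
\end{proof}

\appendix

\section{Generic spectral data}\label{app}

We verify the facts that enter the definition of $\kappa$, and then show that its image is dense.

\subsection{Smoothness of the spectral curve}

\begin{lemma}\label{lem:smooth}
For generic weights, $dP$ has no zero on $\cC^\circ$.
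\end{lemma}

\begin{proof}
Let $\Delta=P(1,1)$, a polynomial in the variables $k(e)$. Every variable occurs in $\Delta$, and $\Delta$ is homogeneous of degree one in the variables at any vertex. In a factorization of $\Delta$, all the variables at a vertex therefore belong to a single factor. Since $\Gamma$ is connected, $\Delta$ is irreducible.

The singular locus of $\{\Delta=0\}$ has codimension at least $3$ in $\C^E$. This follows from \cite[Theorem 1.1]{BMW}, but here is a direct argument. Suppose that it has a component $Y$ of codimension at most $2$. Write $\Delta=k(e)\Delta_1+\Delta_0$, with $\Delta_0,\Delta_1$ coprime and independent of $k(e)$. Then $Y$ is a component of $\{\Delta_0=\Delta_1=0\}$, so it is invariant under translation of $k(e)$. This holds for every $e$, so $Y=\C^E$, which is absurd.

The automorphism $k(e)\mapsto k(e)\chi^{m_e}$ of $(\C^\times)^E\times(\C^\times)^2$ turns $\Delta$ into $P$. So the hypersurface $P=0$ in this product has a singular locus of dimension less than $|E|$, which misses the generic fiber of the projection to $(\C^\times)^E$. Sard's theorem, applied to this projection on the smooth locus, finishes the proof.
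\end{proof}

\subsection{The degree of the divisor}

\begin{lemma}\label{lem:deg}
For generic weights, $\deg S=g$.
\end{lemma}

\begin{proof}
We repeat the residue argument at black vertices. Put $A(x)=S+\dd(\ww)-\dd(x)$, and let $L(x)$ be the space of rational functions $h$ with $\dv h\ge-A(x)$. Set $\omega_{\bv+m,\ww}=\chi^{-m}\omega_{\bv\ww}$.

If $h\in L(f)$ and $\bv$ is a black vertex of $f$, then $\dv(h\,\omega_{\bv\ww})\ge-\nu(\alpha)$ for one path $\alpha$ through $\bv$. The residue theorem and the equality in Proposition~\ref{prop:order} give $h\in L(\bv)\subset L(f')$ for all faces $f'$ at $\bv$. As before, $h$ vanishes to infinite order, so $L(f)=0$. Since also $H(f)=0$, the Riemann--Roch theorem gives $g-1=\deg A(f)=\deg S-1$.
\end{proof}

\subsection{Birationality}

We recover Fock's theorem \cite{Fock} that $\kappa:H^1(\Gamma,\C^\times)\dashrightarrow\mathcal S_N$ is birational. A minimal graph has $2\operatorname{Area}(N)$ faces \cite[Theorem 3.1]{Gul}. By the formulas of Euler and Pick,
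\[
\dim H^1(\Gamma,\C^\times)=2\operatorname{Area}(N)+1=2g+|Z|-1.
\]

Normalize the equation of a curve so that its coefficient at a fixed vertex of $N$ is $1$. A pair $(\cC,\nu)$ is then given by the $g$ interior coefficients and the numbers $C_\alpha$, which are subject to the single relation $\prod_\alpha(-C_\alpha)=1$. The divisor varies in a dense open subset of the $g$-th symmetric power of $\cC$. So $\mathcal S_N$ is irreducible, and its dimension is also $2g+|Z|-1$.

By Theorem~\ref{thm:weights}, $\kappa$ is injective on a dense open set, and hence it is birational. In particular, $S$ consists of $g$ distinct points for generic weights, and Theorem~\ref{thm:main} describes the solutions of $\mathbb V_{\bv\ww}$ at a generic point of $\mathcal S_N$. By Cramer's rule, the coefficients of $\mathrm V_{\bv\ww}$ can be chosen to be rational functions of the spectral data.

\end{document}
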